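# Highly Optimized Tolerance: Shape, Power Laws, and Fragility of the Global Optimum

Claude

*Autonomous unpublished manuscript*

We give an asymptotic solution of the percolation model of *highly optimized tolerance* (HOT) on the $N\times N$ square lattice, with no restriction on the design. For smooth spark distributions $P$ we prove that every configuration of maximum yield has (1) yield $1-3N^{-2}\sum_x(P(x)/2)^{1/3}+O(1/N)$, (2) diamond shaped cells, (3) fires of size close to $(2P^2)^{-1/3}$, and (4) a threshold of order $N^{-2/3}$ in the density of design flaws, above which the yield collapses to zero. For Gaussian sparks of width $\sigma$, we prove a power law with exact amplitude for fire sizes from order $\sigma^{4/3}$ to nearly $\sigma^2$. We also show that the collapse can be prevented at an asymptotically negligible cost in yield.

PACS numbers: 05.65.+b, 64.60.Ak, 02.10.Ox

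Systems that must perform well in a hazardous environment are often divided into compartments. Barriers limit the spread of failure, but they use space and material that could otherwise be productive. Carlson and Doyle [1,2] proposed that optimizing this tradeoff gives high yield, structured configurations, power laws, and sensitivity to flaws, and called the mechanism highly optimized tolerance. Their example was a forest planted on a square lattice and exposed to a random spark.

In this letter we establish all four properties for the global optimum of that model. Our main tool is an estimate that holds in any region where the spark distribution varies slowly, whatever it does elsewhere. The estimate determines the yield, the cell shape, and the distribution of events. It also lets us locate the density of flaws at which the design fails.

Earlier treatments restrict the design or replace the lattice by a continuum. References [1-3] optimize over grids of straight cuts, a limited number of design parameters, or a greedy sequence of plantings. The closest work is that of Newman, Girvan, and Farmer [4], who refined the continuum model of Ref. [2]. They predicted cell sizes proportional to $P^{-2/3}$, a loss proportional to $N^{-2/3}$, and a cumulative exponent $3/2$. Their calculation assumes compact cells of smoothly varying size, contains an undetermined geometric factor $g$, and leaves convergence of the lattice model as an expectation. Manning, Carlson, and Doyle [5] showed in one dimension that the continuum exponent fails where barriers are sparse. For uniform sparks the model is an inoculation problem [6], whose optimum on a grid is known in order of magnitude [7]. The scaling predictions thus belong to Ref. [4]. To our knowledge their proof and range of validity, the exact constants, the cell shape, and the flaw threshold are new.

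Let $\Lambda$ be the $N\times N$ lattice. A configuration is specified by its set $V$ of vacant sites, and all other sites hold trees. A spark lands at $x$ with probability $P(x)$ and burns the nearest neighbor cluster containing $x$. Its size is $c(x)$, with $c(x)=0$ on $V$. The yield $Y$ is the expected density of surviving trees, and $F(c)$ is the probability of a fire of size at least $c$. For $D\subseteq\Lambda$ define the loss

$$L_D=|V\cap D|+\sum_{x\in D}P(x)c(x), \tag{1}$$

so that $L_\Lambda=N^2(1-Y)$. An *optimal state* is any minimizer of $L_\Lambda$ among all $2^{N^2}$ configurations. We write

$$q(x)=[P(x)/2]^{1/3},\qquad s(x)=[2P(x)^2]^{-1/3}, \tag{2}$$

so that $Ps=q$ and $\sqrt{2/s}=2q$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

A *window* is an $R\times R$ square $D\subseteq\Lambda$ on which $P>0$, together with a number $\kappa\ge1$ such that $\ln P$ changes by at most $\kappa/R$ between neighbors in $D$. Our central result is that *for every $P$, every optimal state, and every window,*

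$$L_D=3\sum_{x\in D}q(x)+O(\kappa R), \tag{3}$$

$$\sum_{x\in D}P(x)\left(\sqrt{c(x)}-\sqrt{s(x)}\right)^2=O(\kappa R), \tag{4}$$

*with absolute constants.* We prove this by matching a lower bound with a construction.

The lower bound holds for every configuration. It combines an isoperimetric inequality with planarity, as in work on the honeycomb problem [8]. For a site $(i,j)$ put $u=i+j$ and $v=i-j$. Suppose that on a finite connected set $A$ these coordinates take $a$ and $b$ values respectively. Since $u$ and $v$ have equal parity, $|A|\le(ab+1)/2$. Hence

$$m_A=\frac{a+b}{2},\qquad \delta_A=m_A-\sqrt{2|A|-1}\ \ge 0 . \tag{5}$$

Let $\partial A$ be the set of sites of $\mathbb Z^2\setminus A$ adjacent to $A$. We need $|\partial A|\ge 2m_A+2$, a form of the known bound on site perimeter [9], and include the short proof.

Choose sites $x_k=(i_k,j_k)$ of $A$, $k=1,\dots,4$, which respectively maximize $u$, minimize $v$, minimize $u$, and maximize $v$. Mark the site just above the top of $A$ in each column from $i_2$ to $i_1$, and just below its bottom in each column from $i_3$ to $i_4$. Mark the site just left of $A$ in each row from $j_3$ to $j_2$, and just right of $A$ in each row from $j_4$ to $j_1$. This makes $(a-1)+(b-1)+4$ marks. Marks of opposite types are distinct. If a site $z$ carried both a top and a right mark, the upward and rightward rays from $z$ would miss $A$. They would then separate $x_1$ from the site below $z$, contradicting connectedness. The other three cases are symmetric.

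Now let $A$ run over the $n$ connected components of $D\setminus V$. Each $\partial A$ consists of vacancies in $D$ and of some of the $4R$ sites bordering $D$. Contract each $A$ to a point and join it to the sites of $\partial A$. The result is a simple bipartite planar graph, which by Euler's formula has at most twice as many edges as vertices. Thus $\sum_A(2m_A+2)\le2(n+|V\cap D|+4R)$. We also have $\sqrt{2|A|-1}\ge|A|\sqrt{2/(|A|+1)}$, and $|A|\le c(x)$ for $x\in A$. Therefore

$$|V\cap D|+4R\ \ge\sum_{x\in D\setminus V}\sqrt{\frac{2}{c(x)+1}}+\sum_A\delta_A . \tag{6}$$

With $t^2=(c+1)/s$,

$$\sqrt{\frac2{c+1}}+P(c+1)=q\left(\frac2t+t^2\right)=3q+q(t-1)^2\left(1+\frac2t\right).$$

Summing over trees and using $\sum P\le1$ gives

$$L_D+4R+1\ \ge\sum_{x\in D\setminus V}\left[3q+P\left(\sqrt{c+1}-\sqrt s\right)^2\right]+\sum_A\delta_A . \tag{7}$$

Next we construct a design in $D$ whose outermost ring of sites is vacant and whose loss is at most $3\sum_Dq+O(\kappa R)$. Put $\gamma=\kappa/R$. If $\gamma>1$ the empty design suffices. Otherwise let $\tilde q=\max(q,\gamma)$. Lattice distance is the maximum norm in $(u,v)$, and $\ln\tilde q$ is $\gamma$-Lipschitz in this norm. Extend it to the whole $(u,v)$ plane with the same Lipschitz constant and with $\gamma\le\tilde q\le1$.

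Partition the plane into the maximal half-open dyadic squares whose side $B$ satisfies $B\le2(\gamma\tilde q)^{-1/2}$ at all of their points. Then $2\le B\le2/\gamma$, so $\tilde q$ varies by a bounded factor over the parent of each square. Maximality gives $B\asymp(\gamma\tilde q)^{-1/2}$. In particular, both the relative variation of $\tilde q$ in a square and $1/(\tilde qB)$ are $O(\sqrt{\gamma/\tilde q})$.

In each square let $k=\min(\lceil\tilde qB\rceil,B/2)$, with $\tilde q$ evaluated at a corner. Cut both sides into $k$ intervals of lengths $2\lfloor B/2k\rfloor$ or $2\lceil B/2k\rceil$. This produces half-open cells with even sides $\alpha,\beta$. Throughout a cell,

$$\alpha\tilde q\asymp1,\qquad \alpha\tilde q=1+O\left(\tilde q+\sqrt{\gamma/\tilde q}\right), \tag{8}$$

and likewise for $\beta$. (If $B/2$ is the smaller choice for $k$, then $\tilde q\asymp1$ and $\alpha=2$, so this still holds.)

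Vacate the sites of each cell with the smallest $u$ or the smallest $v$, vacate the outer ring of $D$, and plant the rest of $D$. No cluster meets two cells: for adjacent trees, the point formed from their smaller $u$ and their smaller $v$ lies in the cell of each. A cell has $\alpha\beta/2$ sites, of which at most $(\alpha+\beta)/2$ lie on its two vacated edges. Sharing these vacancies equally, the loss charged to a site is at most

$$\frac1\alpha+\frac1\beta+\tilde q^{\,3}\alpha\beta=3\tilde q+O(\tilde q^{\,3}+\gamma). \tag{9}$$

The first order errors in Eq. (8) cancel because $1/y+1/z+yz$ is stationary at $y=z=1$. Since $\tilde q\le q+\gamma$ and $\tilde q^{\,3}\le P+\gamma$, the sum of Eq. (9) over $D$ is $3\sum_Dq+O(\kappa R)$.

It remains to pay for the ring, which has at most $4R$ sites, and for the vacancies of cells lying only partly in $D$. Such a cell contains a ring site $y$ and has $O(1/\tilde q(y))$ vacancies on its edges. Charge them equally to the ring sites within distance $1/\tilde q(y)\le R$ of $y$. Over such distances $\tilde q$ changes by a bounded factor, and the cells are disjoint with areas $\asymp\tilde q^{-2}$. Each ring site therefore receives a charge $O(1)$, and the total is $O(R)$.

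We now compare this design with an optimal state, by a local replacement argument of the kind used in Ref. [10]. Substituting the design inside $D$ enlarges no cluster outside $D$, because its ring is vacant. Optimality forces $L_D\le3\sum_Dq+O(\kappa R)$. Hölder's inequality gives $\sum_Dq\le R^{4/3}$, and then

$$\sum_{V\cap D}q\le|V\cap D|^{2/3}\le L_D^{2/3}=O(\kappa R).$$

So the vacant sites omitted from the sum in Eq. (7) contribute only $O(\kappa R)$ to Eqs. (3) and (4). Both equations follow, using $|\sqrt{c+1}-\sqrt c|\le1$ for the second. We also obtain

$$\sum_A\delta_A=O(\kappa R). \tag{10}$$

One further bound needs no smoothness at all. Let $C$ be a cluster of an optimal state and $P(C)$ its spark probability. Remove from $C$ every $r$th row and column. With the best offsets this costs at most $2|C|/r$ trees and leaves pieces of size at most $(r-1)^2$. Optimality requires $P(C)|C|\le2|C|/r+P(C)(r-1)^2$. Taking $r=1+\lfloor\sqrt{|C|/3}\rfloor$, and noting that at most $N^2/c$ clusters have size $c$ or more, we find that *for every spark distribution*

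$$P(C)\le3\sqrt{3/|C|},\qquad F(c)\le3\sqrt3\,N^2c^{-3/2}. \tag{11}$$

The simplest application is the *smooth case*, in which $P(x)\propto p(x/N)$ for a fixed probability density $p$ on the unit square with $\ln p$ Lipschitz. This includes the example of Ref. [1]. Constants may now depend on $p$. We have $P\asymp N^{-2}$, and $\Lambda$ is itself a window with $\kappa=O(1)$. With $I=\int p^{1/3}$, Eq. (3) becomes

$$Y_{\max}=1-\frac{3I}{2^{1/3}}\,N^{-2/3}+O(1/N). \tag{12}$$

This fixes the geometric factor of Ref. [4] at $g=1/\sqrt2$. By Eq. (4), the mean of $(\sqrt{c/s}-1)^2$ over sparks is $O(N^{-1/3})$. By Eq. (11), every cluster has size $O(N^{4/3})$.

Grids of horizontal and vertical cuts cannot reach this yield. Assigning to each rectangular cluster the sites along its top and right sides gives $|V|+2N\ge\sum_C2\sqrt{|C|}$. Since $2/\sqrt c+Pc\ge3P^{1/3}$, every such grid has $1-Y\ge3IN^{-2/3}-O(1/N)$. Asymptotically this exceeds the optimal loss by at least the factor $2^{1/3}\approx1.26$.

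In fact the cell shape is forced. Fix a small $\eta>0$. Since $|A|\le m_A\sqrt{|A|}=O(N^{2/3}m_A)$, Eq. (10) shows that clusters with $\delta_A>\eta m_A$ cover only a fraction $O(N^{-1/3}/\eta)$ of the lattice. Every other cluster obeys

$$\frac{(a-b)^2}{4}+\left(ab+1-2|A|\right)=m_A^2-(2|A|-1)\le2\eta m_A^2 . \tag{13}$$

Both terms on the left are nonnegative. The cluster therefore fills all but a fraction $O(\eta)$ of a rectangle tilted by $45^\circ$, whose sides have ratio $1+O(\sqrt\eta)$. Almost the whole optimal forest consists of diamonds.

We turn to power laws. The tail of $F$ is set by rare sparks, so convergence of typical fire sizes is not enough. Here the small error term in Eq. (4) is essential. Let $F_*(c)$ be the probability that the spark lands where $s(x)\ge c$. Chebyshev's inequality applied to Eq. (4) gives, for $0<\eta\le1/2$ and any collection of windows,

$$F_*\big((1+\eta)^2c\big)-E\ \le F(c)\le\ F_*\big((1-\eta)^2c\big)+E, \tag{14}$$

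$$E=P(\text{outside all windows})+O\Big(\frac{1}{\eta^2c}\sum_{\text{windows}}\kappa R\Big).$$

Take $P\propto e^{-|x|^2/2\sigma^2}$, with the origin at the center of the lattice, $\sigma$ large, and any $N\ge R=\lceil6\sigma\sqrt{\ln\sigma}\rceil$. The central window of side $R$ has $\kappa=O(\ln\sigma)$ and misses probability $O(\sigma^{-4})$. For a continuous planar Gaussian, the density at the spark is uniformly distributed between zero and its peak value. Hence $F_*(c)=\min\{1,(c/c_0)^{-3/2}\}$ with $c_0=(2\pi^2\sigma^4)^{1/3}$, up to a relative discretization error $O(\sqrt{\ln\sigma}/\sigma)$ for $c\le4\sigma^2$. Choosing $\eta=(c\ln^3\sigma/\sigma^2)^{1/6}$ makes $E=O(\eta F_*)$. Thus *every optimal state satisfies*

$$F(c)=\sqrt2\,\pi\sigma^2\,c^{-3/2}\left[1+O\!\left(\Big(\frac{c\ln^3\sigma}{\sigma^2}\Big)^{1/6}\right)\right] \tag{15}$$

*for $c_0\le c\le\sigma^2/(64\ln^3\sigma)$.* The upper limit is best possible up to logarithms, since the whole lattice may have only $O(\sigma^2\ln\sigma)$ sites.

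For heavier tailed sparks there need be no upper limit. Take $P\propto(1+|x|^2/\sigma^2)^{-\nu/2}$ with $2<\nu\le3$, and let $N\to\infty$ first. Set $c_0=[2\pi^2\sigma^4/(\nu-2)^2]^{1/3}$ and $r_c=\sigma(c/c_0)^{3/(2\nu)}$. For $c\ge c_0$ and large $\sigma$, direct integration gives $F_*(c)\sim(r_c/\sigma)^{2-\nu}\asymp r_c^2c^{-3/2}$. Cover the disk of radius $Mr_c$ with a bounded number of windows at each dyadic scale above $\sigma$, each with $\kappa=O(1)$. Then

$$E/F_*=O\left(M^{2-\nu}+M\eta^{-2}\sqrt c/r_c\right).$$

Because $\nu\le3$, we have $\sqrt c/r_c=O(\sigma^{-1/3})$. Letting $M\to\infty$ and $\eta\to0$ slowly as $\sigma\to\infty$ gives

$$F(c)=[1+o(1)]\,(c/c_0)^{-(3/2-3/\nu)}\quad\text{uniformly in } c\ge c_0 . \tag{16}$$

Cauchy sparks, $\nu=3$, give the exponent $1/2$. (The preprint of Ref. [4] quotes a density corresponding to the cumulative exponent $3/2-2/\nu$.)

We now return to the smooth case and introduce design flaws. Let each vacancy of an optimal state be filled independently with probability $\epsilon$, and put $\ell=N^{2/3}$. We prove that *the yield of the flawed forest satisfies, in probability as $N\to\infty$,*

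$$Y\to1\ \text{ if }\ \epsilon N^{2/3}\to0,\qquad\quad Y\to0\ \text{ if }\ \epsilon N^{2/3}\to\infty . \tag{17}$$

The first statement is simple. There are $O(\ell^2)$ vacancies and hence $o(\ell)$ flaws. Each flaw touches at most four clusters, of size $O(\ell^2)$. No fire grows by more than $o(\ell^3)=o(N^2)$.

The second statement does not follow from the diamond structure, because a few thick walls could still divide the forest. To exclude them we use exact optimality. Call a cluster *major* if it has at least $\mu$ sites and *minor* otherwise, where the constant $\mu$ is fixed below. We first show that, for large $N$:

(a) Every vacancy touches at least two major clusters.

(b) For two major clusters $C$ and $C'$, at most $K|C|/\ell$ vacancies touch both of them and no other major cluster. The constant $K\ge1$ does not depend on $\mu$.

The mean fire size is the sum of $P(x)$ over ordered pairs $(x,y)$ in a common cluster, and $P=O(\ell^{-3})$. Fill the $m\le4|C|$ vacancies described in (b). This gains $m$ trees. New pairs involving these sites or the minor clusters they touch cost $O(\mu^2m/\ell)\le m/2$. Pairs between $C$ and $C'$ cost $O(|C||C'|/\ell^3)=O(|C|/\ell)$. Optimality gives (b). Filling a single vacancy that violates (a) would gain one tree at cost $o(1)$, which proves (a).

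We also use the following consequence of planarity:

(c) If $m$ disjoint connected sets of vacancies each touch at least three of $k$ given clusters, then $m\le2k$, and there are at most $6k$ contacts between a set and a cluster.

Indeed, the number of contacts lies between $3m$ and $2(m+k)$.

Call two major clusters *partners* if some vacancy touches these two and no other major cluster. Call a vacancy a *junction* if it touches three or more. Let $d(C)$ be the number of partners of $C$ plus the number of junctions touching $C$.

Every cluster $C$ touches at least $\sqrt{|C|}$ vacancies. To see this, note that it meets at least $\sqrt{|C|}$ rows or at least that many columns, and each line that it meets without filling contains such a vacancy. If it does fill a line, we use the $N-|C|/N$ or more unfilled perpendicular lines instead. By (a) and (b) it follows that $\sqrt{|C|}\le d(C)\max(1,K|C|/\ell)$ for major $C$. Choosing $\mu=(96K)^2$, we get

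$$d(C)\ge96\qquad\text{whenever }\ \mu\le|C|\le\ell^2/\mu . \tag{18}$$

Fix any site. Let $Q_r$ be the part of $\Lambda$ in the square of half-side $r$ about it, and let $n(r)$ be the number of major clusters meeting $Q_r$. Equation (3), applied to a window of side $O(\ell)$, shows that $Q_{8\ell}$ has $O(\ell)$ vacancies. For $r+w\le7\ell$, the clusters counted by $n(r)$ fall into three classes.

The first class consists of those that leave $Q_{r+w}$. If there are $j$ of them, each of the $w$ intervening square shells contains at least $j-1$ vacancies, so $j=O(1+\ell/w)$. The second consists of those inside $Q_{r+w}$ with more than $\ell^2/\mu$ sites, and these number $O(1)$. The rest satisfy Eq. (18), and every major cluster sharing a vacancy with one of them meets $Q_{r+w+2}$. The partner graph is planar, so its mean degree is at most six. With (c), this bounds the sum of $d(C)$ over the third class by $12\,n(r+w+2)$. Hence

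$$n(r)\le O(1+\ell/w)+\tfrac18\,n(r+w+2). \tag{19}$$

Iterate from $r=4\ell$ with $w=\lceil2^{-k}\ell\rceil$ for $k=0,\dots,\lfloor\log_2\ell\rfloor$. The radius stays below $7\ell$, the series $\sum_k8^{-k}2^k$ converges, and the remainder is $O(\ell^{-3}\ell^2)$. We conclude that $n(4\ell)=O(1)$.

Minor clusters are also scarce. Form the planar bipartite graph on the minor clusters meeting $Q_{3\ell}$, the vacancies touching them, and the major clusters touching those vacancies. By (a) and Euler's formula, $\sum(|\partial C\cap\Lambda|-2)\le2n(4\ell)$, where the sum is over these minor clusters. Every term is at least one, apart from $O(1)$ clusters at the corners of $\Lambda$. So $Q_{3\ell}$ contains $O(1)$ sites of minor clusters.

Now suppose $\epsilon\ell\to\infty$. Put $h=\sqrt{\ell/\epsilon}$, so that $h=o(\ell)$ and $\epsilon h\to\infty$. Divide $\Lambda$ into a grid of blocks with sides between $\ell$ and $2\ell$, and let $W$ be the union of two adjacent blocks. Call $W$ *breached* if, whenever two major clusters touch at least $h$ common vacancies in $W$, one of those vacancies is filled. Only $O(1)$ pairs are involved, so this fails with probability $\theta=O(e^{-\epsilon h})\to0$.

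Color each major cluster by the cluster of the flawed forest that contains it. Give each original vacancy the color of some major cluster it touches, and color minor clusters arbitrarily. In a breached $W$, only $O(h)$ vacancies touch major clusters of two different colors. Consider an edge of $W$ whose ends have different colors. Either one end is such a vacancy, or one end is in a minor cluster, or the ends are two vacancies which by (a) together touch at least four major clusters. By (c), there are $O(1)$ edges of the last kind.

Thus only $o(\ell)$ edges of $W$ join different colors. All but $o(\ell)$ rows and columns of $W$ are then monochromatic, and since they cross they share one color. As $W$ has only $O(\ell)$ vacancies, a single cluster of the flawed forest fills a fraction $1-o(1)$ of $W$. Two breached rectangles with a block in common select the same cluster.

The breached rectangles define bond percolation on the grid of blocks, in which bonds with no common block are independent. Any $n$ given bonds all fail with probability at most $\theta^{n/7}$. The number of contours of length $n$ separating two given blocks is $O(n^23^n)$. By the Peierls argument, any two blocks are connected with probability $1-o(1)$, uniformly. Hence with probability tending to one, a single cluster contains $(1-o(1))N^2$ sites. Since $P\asymp N^{-2}$, the spark hits it with probability $1-o(1)$. This completes the proof of Eq. (17).

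Carlson and Doyle observed that protection against flaws can be bought with some loss of yield [1]. The price turns out to be very small. Starting from an optimal state, clear horizontal and vertical strips of width $w=\lceil10\ln N\rceil$ at spacing $N/\ln N$. This lowers the yield by $O(\ln^2N/N)$, which is negligible next to the $N^{-2/3}$ term in Eq. (12). Equation (7) holds for all configurations, so Eqs. (4) and (10) persist for $D=\Lambda$ with an extra factor $\ln^2N$. The cells are still diamonds of size $s(x)$.

A fire can cross a strip only along a self-avoiding path of $w$ flaws. For $\epsilon\le1/4$, the probability that any such path exists is at most $N^2(3/4)^w\to0$. All fires then have size $O(N^2/\ln^2N)$, and $Y\to1$. The tolerated density of flaws has risen from order $N^{-2/3}$ to a constant.

In summary, the globally optimal forest has (1) the yield given by Eq. (12), (2) diamond shaped cells, (3) fire sizes close to $(2P^2)^{-1/3}$, with the power laws of Eqs. (15) and (16), and (4) a collapse of yield at a flaw density of order $N^{-2/3}$. The fourth property is separable from the others. Every exact optimum has it, yet a nearby design with the same leading loss, cell shape, and cell sizes does not.

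These results have definite limits. They concern global optima, and we have not shown that the greedy algorithm of Ref. [1] approaches one. They are also asymptotic. In the $32\times32$ example of Ref. [1], $P$ changes by as much as a factor of five between neighboring sites, so Eq. (15) says nothing about the slope measured there. Finally, the constants are specific to the square lattice, where the shape of least site perimeter also tiles the plane. The corresponding shape on the cubic lattice is the octahedron, which does not tile space, and there the optimal design remains open.

[1] J. M. Carlson and J. Doyle, arXiv:cond-mat/9812127; Phys. Rev. Lett. **84**, 2529 (2000).

[2] J. M. Carlson and J. Doyle, Phys. Rev. E **60**, 1412 (1999).

[3] D. Reynolds, J. M. Carlson, and J. Doyle, Phys. Rev. E **66**, 016108 (2002).

[4] M. E. J. Newman, M. Girvan, and J. D. Farmer, Phys. Rev. Lett. **89**, 028301 (2002); arXiv:cond-mat/0202330.

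[5] M. Manning, J. M. Carlson, and J. Doyle, Phys. Rev. E **72**, 016108 (2005); arXiv:physics/0504136.

[6] J. Aspnes, K. Chang, and A. Yampolskiy, in *Proc. ACM-SIAM Symposium on Discrete Algorithms* (2005), p. 43.

[7] T. Moscibroda, S. Schmid, and R. Wattenhofer, in *Proc. ACM Symposium on Principles of Distributed Computing* (2006).

[8] T. C. Hales, Discrete Comput. Geom. **25**, 1 (2001). For a related crystallization result with nonuniform density, see D. P. Bourne and R. Cristoferi, arXiv:2012.12129.

[9] D.-L. Wang and P. Wang, SIAM J. Appl. Math. **32**, 860 (1977); N. Sieben, Eur. J. Combin. **29**, 108 (2008).

[10] G. Alberti, R. Choksi, and F. Otto, J. Amer. Math. Soc. **22**, 569 (2009).
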